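# Viscous gravity waves of infinite depth by $L_1$-in-time estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a viscous ocean at rest, of infinite depth and infinite horizontal extent, is nonlinearly stable under gravity. The result holds in every dimension $n\ge2$, both for one fluid with a free surface and for two superposed fluids with the heavier one below. Surface tension is allowed but not needed, and the smallness condition is uniform as it tends to zero.

Following the Da Prato–Grisvard approach of Danchin, Hieber, Mucha and Tolksdorf, we replace time decay by an $L_1$-in-time estimate in homogeneous Besov spaces with last index one. We extend this estimate to a semigroup that is not bounded analytic. It controls the Lagrangian coordinates for all time, without loss of derivatives.

## 1. Introduction

The aim of this paper is to show that small gravity waves on a bottomless viscous ocean exist for all time and die out.

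Let $n\ge2$, $d=n-1$ and $x=(x',x_n)$. The interface is $\Sigma_t=\{x_n=\eta(t,x')\}$, with upward unit normal $\bar n$. The regions $\Omega_t^\pm=\{\pm(x_n-\eta)>0\}$ carry constant densities $\rho_\pm$ and viscosities $\mu_\pm$, with $\rho_->\rho_+$ and $\mu_->0$. We treat two cases together.

- *One fluid:* $\rho_+=\mu_+=0$, and the unknowns live in $\Omega_t^-$.
- *Two fluids:* $\rho_+,\mu_+>0$, and the velocity is continuous across $\Sigma_t$.

Write $[\![f]\!]=f_--f_+$, with $f_+=0$ for one fluid. Let $g>0$ be the gravity, $\gamma=[\![\rho]\!]g$, and let $\sigma\in[0,\sigma_0]$ be the surface tension. If $q$ is the pressure plus $\rho gx_n$, the equations are

$$
\left\{\begin{aligned}
\rho(\partial_tv+v\cdot\nabla v)-\operatorname{div}\mathbb T(v,q)&=0,\quad \operatorname{div}v=0&&\text{in the fluid},\\
[\![\mathbb T(v,q)]\!]\bar n&=(\sigma\mathcal K(\eta)-\gamma\eta)\bar n&&\text{on }\Sigma_t,\\
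\partial_t\eta+v'\cdot\nabla'\eta&=v_n&&\text{on }\Sigma_t,\\
(v,\eta)|_{t=0}&=(v_0,\eta_0).
\end{aligned}\right.\tag{1.1}
$$

Here $\mathbb T(v,q)=\mu D(v)-q\,\mathrm{Id}$, $D(v)=\nabla v+\nabla v^\top$ and $\mathcal K(\eta)=\operatorname{div}'\big(\nabla'\eta/\sqrt{1+|\nabla'\eta|^2}\big)$.

In *finite depth*, the study of (1.1) goes back to Beale [2, 3], who proved global existence for $\sigma>0$. The case $\sigma=0$ was treated by Sylvester [16], Guo and Tice [7] and Wang [18]. The last two works use a hierarchy of high-order energies in which the top norm of the surface may grow. Tan and Wang [17] justified the limit $\sigma\to0$, and Wang, Tice and Kim [19] considered periodic layers of two fluids.

Less is known in *infinite depth*. For one fluid with $\sigma>0$, Saito and Shibata [14, 15] obtained global solutions from decay estimates for the linearized system. As far as we know, their argument does not reach $n=2$. For two fluids with $\sigma>0$, Prüss and Simonett [12] proved that the rest state is unstable when $\rho_+>\rho_-$. In the opposite case, Saito [13] proved decay for the linearized system. We know of no global existence result in infinite depth for $g>0$ and $\sigma=0$, nor for the nonlinear two-fluid problem with gravity.

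For one fluid and $g=\sigma=0$, Danchin, Hieber, Mucha and Tolksdorf [5] found a way to dispense with decay rates; see also [10, 11]. They noticed that a homogeneous form of the theorem of Da Prato and Grisvard [6], with last interpolation index one, gives

$$
\int_0^\infty\|\nabla v(t)\|_{L_\infty}\,dt\ll1.\tag{1.2}
$$

This bound controls the Lagrangian coordinates globally in time. It is the idea on which we build.

Their theorem requires a bounded analytic semigroup, and gravity destroys this property. At small horizontal frequency $k$, the linearized operator has two eigenvalues near $\pm ick^{1/2}$. Their real parts are only of order $k^2$ for one fluid and $k^{5/4}$ for two fluids. Moreover, for $\sigma=0$ the surface relaxes at the rate $1/k$ as $k\to\infty$. The spectrum thus approaches zero at both ends of the frequency range. We show that (1.2) survives nevertheless.

Write $(x',z)$ for points of $\mathcal O=\mathbb R^d\times J$, where $J=(-\infty,0)$ for one fluid and $J=\mathbb R$ for two. Let $f_j=\dot\Delta_jf$ be the homogeneous Littlewood–Paley blocks *in $x'$ only*. Set $s=n/2-1$ and

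$$
\|(u_0,\eta_0)\|_{\mathbb X_\sigma}=\sum_{j\in\mathbb Z}2^{js}\Big(\|u_{0,j}\|_{H^1(\mathcal O)}+\big(1+2^{3j/2}+\sqrt\sigma\,2^{2j}\big)\|\eta_{0,j}\|_{L_2}\Big).
$$

For any space $\mathbb Y$, put $\|W\|_{\mathbb Y^1}=\|W\|_{\mathbb Y}+\|\nabla'W\|_{\mathbb Y}$. The solution space $\mathbb E$ and the source space $\mathcal L^1\mathcal B_2$ are defined in Section 2. Constants depend only on $n,\rho_\pm,\mu_\pm,g,\sigma_0$.

With $\Lambda=\gamma-\sigma\Delta'$, our linear result is the following.

**Theorem 1.1.** *Let $(u_0,\eta_0)\in\mathbb X_\sigma$ with $\operatorname{div}u_0=0$, and let $f\in\mathcal L^1\mathcal B_2$. The system*

$$
\rho\partial_tu-\operatorname{div}\mathbb T(u,p)=f,\quad\operatorname{div}u=0,\qquad [\![\mathbb T(u,p)]\!]e_n=-\Lambda\eta\,e_n,\quad\partial_t\eta=u_n\ \text{ on }\{z=0\}
$$

*has a unique solution in $\mathbb E$ with these data, and*

$$
\int_0^\infty\|\nabla u\|_{L_\infty}dt\lesssim\|(u,p,\eta)\|_{\mathbb E}\lesssim\|(u_0,\eta_0)\|_{\mathbb X_\sigma}+\|f\|_{\mathcal L^1\mathcal B_2}.
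$$

To state the nonlinear result, we flatten the interface by

$$
\Theta(t,x',z)=(x',z+\theta(t,x',z)),\qquad\theta=e^{z^2\Delta'}\eta.
$$

**Definition 1.2.** A *global solution* of (1.1) is a triplet $(v,q,\eta)$ that satisfies (1.1) almost everywhere and has the following properties. Each $\Theta(t,\cdot)$ is a diffeomorphism, and $W=(u,p,\eta)$, where $u=v\circ\Theta$ and $p=q\circ\Theta$, belongs to $\mathbb E^1$ on every bounded time interval.

**Theorem 1.3.** *There exists $\varepsilon_0>0$ such that the following holds for every $\sigma\in[0,\sigma_0]$. Let $v_0$ be divergence free, let $u_0=v_0\circ\Theta(0,\cdot)$, and assume that*

$$
\varepsilon:=\|(u_0,\eta_0)\|_{\mathbb X^1_\sigma}\le\varepsilon_0 .
$$

*Then (1.1) has a unique global solution, and $\|W\|_{\mathbb E^1}\le C\varepsilon$ on $\mathbb R_+$. Furthermore:*

1. *$(u(t),\eta(t))\to0$ in $\mathbb X^1_0$ as $t\to\infty$. In particular, $\|v(t)\|_{L_\infty}+\|\eta(t)\|_{C^2_b}\to0$.*
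2. *$\int_0^\infty\|\nabla v\|_{L_\infty}dt\le C\varepsilon$. The flow $X$ of $v$ satisfies $\|DX(t)-\mathrm{Id}\|_{L_\infty}\le C\varepsilon$ for all $t$, and $DX(t)$ converges uniformly as $t\to\infty$.*
3. *The solutions $W^\sigma$ and $W^0$ with the same data satisfy $\|W^\sigma-W^0\|_{\mathbb E(T)}\le C2^T\sigma$ for all $T$, the norm being the one for $\sigma=0$.*

**Remark 1.4.** Let $r>n/2+1$. For $n\ge3$ it suffices that $u_0\in H^r$ in each fluid, $\eta_0\in H^{r+1/2}$ and $\sqrt\sigma\,\eta_0\in H^{r+1}$ be small. No spatial decay is needed beyond that. For $n=2$ it suffices to add the smallness of $\langle x'\rangle^\delta u_0$ and $\langle x'\rangle^\delta\eta_0$ in $L_2$, for some $\delta>0$.

At low frequencies our condition on $u_0$ has the critical Navier–Stokes scaling. At high frequencies it is subcritical. The case $\gamma=0$ is not covered.

Here is the strategy. At low frequencies we split the semigroup into a sectorial part and two oscillating modes. The gradient of each mode, divided by its damping rate, turns out to obey the same bound as the time integral of the gradient of the sectorial part. At high frequencies we keep the transport term in the surface equation and absorb it by (1.2). The use of different estimates in the two regimes, with a commutator for the transport, comes from Danchin's work on compressible flows [4].

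Section 2 sets up the spaces. Section 3 studies the linearized operator at fixed frequency, and Section 4 proves a general form of Theorem 1.1. Theorem 1.3 is proved in Section 5. Two product estimates are deferred to the Appendix.

## 2. The functional setting and a superposition principle

### 2.1. Function spaces

Let $I_m=[m,m+1)$ for $m\ge0$. For functions of time, set

$$
\|f\|_{\mathcal L^r}=\big\|(\|f\|_{L_2(I_m)})_m\big\|_{\ell_r},\qquad
\|f\|_{\mathcal M^r}=\big\|(\|f\|_{L_\infty(I_m)})_m\big\|_{\ell_r}.
$$

These spaces increase with $r$. We have $\mathcal M^r\subset\mathcal L^r$, $\mathcal L^1\subset L_1$ and $\mathcal L^2=L_2$. Hölder's inequality gives $\mathcal M^{r_1}\cdot\mathcal L^{r_2}\subset\mathcal L^r$ and $\mathcal M^{r_1}\cdot\mathcal M^{r_2}\subset\mathcal M^r$ for $1/r=1/r_1+1/r_2$.

If $Y$ is one of these spaces, define norms of Chemin–Lerner type by

$$
\|f\|_{Y\mathcal B^a_p}=\sum_j2^{ja}\|f_j\|_{Y(L_p(J;L_2(\mathbb R^d)))},\qquad
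\|\eta\|_{Y\dot B^a}=\sum_j2^{ja}\|\eta_j\|_{Y(L_2(\mathbb R^d))}.
$$

All functions are assumed to be the sum of their blocks. We abbreviate

$$
\mathcal B_p=\mathcal B_p^s,\qquad \mathcal A_p=\mathcal B_p^{d/2},
$$

and note that $d/2=s+1/2$. Bernstein's inequality gives $\mathcal A_\infty\subset L_\infty$. Together with $\sup_z|f|^2\le2\|f\|\|\partial_zf\|$ on a half-line, it also gives

$$
\|f\|_{Y\mathcal A_\infty}\lesssim\|\nabla f\|_{Y\mathcal B_2}.\tag{2.1}
$$

The following two estimates are proved in the Appendix.

**Lemma 2.1.** *Let $a\in\{s,d/2\}$, $Y_1\cdot Y_2\subset Y$ and $1/p=1/p_1+1/p_2$. Then*

$$
\|fh\|_{Y\mathcal B^a_p}\lesssim\|f\|_{Y_1\mathcal A_{p_1}}\|h\|_{Y_2\mathcal B^a_{p_2}},
$$

*and likewise on $\mathbb R^d$. Moreover,*

$$
\sum_j2^{j(s+3/2)}\big\|[\dot\Delta_j,\beta\cdot\nabla']\eta\big\|_{\mathcal L^1L_2}\lesssim\|\nabla'\beta\|_{\mathcal L^1\dot B^{d/2}}\|\eta\|_{\mathcal M^\infty\dot B^{s+3/2}}.\tag{2.2}
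$$

For $W=(u,p,\eta)$, let $Z=(\partial_tu,\nabla^2u,\nabla p)$. Here $\nabla^2u$ and $\nabla p$ are computed in each half-space separately. The gradient $\nabla u$ is taken in the sense of distributions on $\mathcal O$, so that $u$ has no jump. Define

$$
\|Z\|_{\mathcal Z}=\sum_{j\le0}2^{js}\big(\|Z_j\|_{\mathcal L^\infty L_2}+2^{j/2}\|Z_j\|_{\mathcal L^2L_2}\big)+\sum_{j>0}2^{js}\|Z_j\|_{\mathcal L^1L_2}.
$$

Then $\mathcal L^1\mathcal B_2\subset\mathcal Z\subset\mathcal L^1\mathcal B_2+\mathcal L^2\mathcal A_2$. The solution norm is

$$
\begin{aligned}
\|W\|_{\mathbb E}={}&\|u\|_{\mathcal M^\infty\mathcal B_2}+\|\nabla u\|_{\mathcal M^2\mathcal B_2}+\|\nabla u\|_{\mathcal L^1\mathcal A_\infty}+\|Z\|_{\mathcal Z}\\
&+\|\eta\|_{\mathcal M^\infty(\dot B^s\cap\dot B^{s+3/2})}+\|\eta\|_{\mathcal M^2\dot B^{s+1}}+\|\partial_t\eta\|_{\mathcal L^2\dot B^{d/2}}+\sigma\|\nabla'^2\eta\|_{\mathcal L^1\dot B^{d/2}}.
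\end{aligned}
$$

We write $\mathbb E(T)$ when each $I_m$ is replaced by $I_m\cap[0,T]$. The blocks $u_j$ and $\eta_j$ are continuous in time with values in $H^1$ and $L_2$, respectively.

For $V\in\mathbb E$, let $\beta_V$ be the trace on $\{z=0\}$ of its horizontal velocity. By (2.1),

$$
\|\beta_V\|_{\mathcal M^2\dot B^{d/2}}+\|\nabla'\beta_V\|_{\mathcal L^1\dot B^{d/2}}\lesssim\|V\|_{\mathbb E}.\tag{2.3}
$$

If $\eta$ is the surface of $W$, Lemma 2.1 and Leibniz' rule give

$$
\begin{aligned}
\|\beta_V\cdot\nabla'\eta\|_{\mathcal L^1\dot B^s}&\lesssim\|V\|_{\mathbb E}\|\eta\|_{\mathcal M^2\dot B^{s+1}},\\
\|\beta_V\cdot\nabla'\eta\|_{\mathcal L^1\dot B^{s+3/2}}&\lesssim\big(\|V\|_{\mathbb E}+\|\beta_V\|_{\mathcal L^1\dot B^{d/2}}\big)\big(\|\eta\|_{\mathcal M^\infty\dot B^{s+3/2}}+\|\nabla'\eta\|_{\mathcal M^\infty\dot B^{s+3/2}}\big).
\end{aligned}\tag{2.4}
$$

### 2.2. Superposition

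For last index one, the Da Prato–Grisvard estimate follows by integrating the estimate for free solutions against the source. That step does not use analyticity, and we need it in the following form.

**Lemma 2.2.** *Consider a linear autonomous evolution equation with source $F$. Let $|\cdot|$ be a norm on states, and let $\|\cdot\|_*$ be a norm on trajectories that is a sum of norms of types $\mathcal L^r$ and $\mathcal M^r$. Assume that:*

- *(a) $\|W\|_*\lesssim|W(0)|$ if $F=0$;*
- *(b) if $W(0)=0$, then $|W(1)|$ and the norm $\|W\|_*$ computed on $I_0$ are $\lesssim\|F\|_{L_2(I_0)}$.*

*Then $\|W\|_*\lesssim|W(0)|+\|F\|_{\mathcal L^1}$.*

*Proof.* Write $W$ as the free solution plus the sum of the responses to the sources $F\mathbf 1_{I_m}$. The $m$-th response vanishes before time $m$. It is bounded by (b) on $I_m$, and by (a) and (b) afterwards. Sum over $m$. ∎

We record two applications. If $A\ge0$ is self-adjoint and $\partial_tU+AU=F$, then on any interval $I$ starting at $t_0$,

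$$
\|\partial_tU,AU\|_{L_2(I)}+\|A^{1/2}U\|_{L_\infty(I)}\lesssim\|A^{1/2}U(t_0)\|+\|F\|_{L_2(I)}.\tag{2.5}
$$

If $A\ge1$, free solutions decay exponentially, so Lemma 2.2 gives

$$
\|\partial_tU,AU\|_{\mathcal L^1}+\|A^{1/2}U\|_{\mathcal M^1}\lesssim\|A^{1/2}U(0)\|+\|F\|_{\mathcal L^1}.\tag{2.6}
$$

Next, suppose that $y\ge0$ and $y'+\ell y\le F$ with $\ell>0$. The lemma, applied with $|y|=(1+\ell)^{1/2}y$, gives

$$
\|y\|_{\mathcal M^\infty}+\min(1,\ell)^{1/2}\|y\|_{\mathcal M^2}+\ell\|y\|_{\mathcal L^1}\lesssim(1+\ell)^{1/2}y(0)+\|F\|_{\mathcal L^1},\tag{2.7}
$$

uniformly in $\ell$. By causality, these estimates also hold on $[0,T]$.

## 3. The Stokes operator with interface conditions

In this section we fix a horizontal frequency $\xi\ne0$ and put $k=|\xi|$. Functions depend on $z\in J$, we have $\nabla=(i\xi,\partial_z)$ and $\Lambda=\gamma+\sigma k^2$, and $\|\cdot\|$ is the $L_2(J)$ norm.

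### 3.1. Basic properties

Let $\mathsf H=\{U\in L_2(J;\mathbb C^n):\operatorname{div}U=0\}$, with scalar product $(U,\phi)=\int\rho\,U\cdot\bar\phi$. Let $\Pi$ be the orthogonal projection onto $\mathsf H$. On $\mathsf H\cap H^1(J)$ consider the form$$
a(U,\phi)=\tfrac12\int\mu D(U):\overline{D(\phi)},
$$

and let $A$ be the associated self-adjoint operator. Korn's inequality in the half-space or the whole space gives $a(U,U)\simeq\|\nabla U\|^2$. Hence $A\ge2c_1k^2$ for some $c_1>0$.

The vector field

$$
N(z)=(\rho_-+\rho_+)^{-1}\big(-i\operatorname{sgn}(z)\,\xi,\ k\big)e^{-k|z|}
$$

belongs to $\mathsf H$, and $\rho N$ is a gradient on each half-line. An integration by parts shows that

$$
(U,N)=U_n(0)\qquad(U\in\mathsf H).
$$

A rotation and a dilation identify $(A,N)$ with $(k^2A_1,k^{1/2}N_1)$, where $(A_1,N_1)$ corresponds to $\xi=e_1$. In particular,

$$
\|N\|\simeq k^{1/2},\qquad\|A^{-1}N\|\simeq k^{-3/2},\qquad(A^{-1}N,N)=c_2/k,\quad c_2>0.\tag{3.1}
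$$

**Lemma 3.1.** *Let $U\in\mathsf H\cap H^1$, $f\in L_2$ and $h\in\mathbb C$. There is a pressure $P$ with $-\operatorname{div}\mathbb T(U,P)=f$ and $[\![\mathbb T(U,P)]\!]e_n=he_n$ if and only if $U\in\mathcal D(A)$ and $AU=\Pi(f/\rho)+hN$. For $U\in\mathcal D(A)$,*

$$
\|\nabla^2U\|\lesssim\|AU\|,\qquad\|\nabla U\|_{L_\infty(J)}\lesssim\|A^{1/2}U\|^{1/2}\|AU\|^{1/2}.\tag{3.2}
$$

*Proof.* The identity for $AU$ says that the functional $\phi\mapsto a(U,\phi)-\int f\cdot\bar\phi-h\bar\phi_n(0)$ on $H^1(J)$ vanishes on divergence-free fields. The divergence has the bounded right inverse $\nabla\Delta^{-1}$, applied after extension by zero if $J\neq\mathbb R$. So the identity holds exactly when this functional equals $\int P\,\overline{\operatorname{div}\phi}$ for some $P\in L_2$. That is the weak form of the stated problem.

Take $f=\rho AU$ and $h=0$. The same right inverse yields $k\|P\|\lesssim k\|\nabla U\|+\|AU\|\lesssim\|AU\|$. The horizontal equations then bound $\partial_z^2U'$, and $\partial_z^2U_n=-i\xi\cdot\partial_zU'$. The second inequality in (3.2) follows by interpolation on each half-line. ∎

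By this lemma, the linearized system without sources is

$$
\partial_tU+AU+\Lambda\eta N=0,\qquad\partial_t\eta=(U,N).\tag{3.3}
$$

Its generator is a bounded perturbation of $-A\oplus0$. For each fixed $\xi$, it therefore generates an analytic semigroup on $\mathsf H\times\mathbb C$. Solutions satisfy

$$
\frac{d}{dt}\big((U,U)+\Lambda|\eta|^2\big)=-2a(U,U).\tag{3.4}
$$

In the rest of this section we assume $k\le K$, allow constants to depend on $K$, and set

$$
E=\|U_0\|+\|\nabla U_0\|+|\eta_0|.
$$

### 3.2. Energy decay at bounded frequencies

**Lemma 3.2.** *Solutions of (3.3) satisfy*

$$
\|U\|_{L_\infty(I_m;H^1)}+\|\eta\|_{L_\infty(I_m)}+\|\partial_tU,\nabla^2U\|_{L_2(I_m;L_2)}\lesssim e^{-ck^2m}E,\tag{3.5}
$$

$$
\|\nabla U\|_{\mathcal M^2L_2}+k^{1/2}\|\partial_tU,\nabla^2U\|_{\mathcal L^2L_2}\lesssim E.\tag{3.6}
$$

*Proof.* Let $Y=A^{-1}N/(A^{-1}N,N)$. Then $(Y,N)=1$, $\|Y\|\simeq k^{-1/2}$ and $a(Y,Y)\simeq k$. Therefore

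$$
\frac d{dt}\operatorname{Re}(U,\eta Y)\le Ck^{1/2}a(U,U)^{1/2}|\eta|-\Lambda|\eta|^2+C\|U\|^2\le-\frac\Lambda2|\eta|^2+Ck^{-2}a(U,U).
$$

For small fixed $\delta>0$, the functional

$$
\mathcal E=(U,U)+\Lambda|\eta|^2+\delta k^2\operatorname{Re}(U,\eta Y)
$$

is equivalent to $\|U\|^2+|\eta|^2$. By (3.4), it satisfies $\mathcal E'\le-ck^2\mathcal E$.

For $m\ge1$, (3.4) then provides $t_0\in I_{m-1}$ with $\|\nabla U(t_0)\|\lesssim e^{-ck^2m}E$. Apply (2.5) from $t_0$, or from $0$ if $m=0$, with $F=-\Lambda\eta N$. Together with (3.2), this gives (3.5).

Since $\|\Lambda\eta N\|_{L_2(\mathbb R_+;L_2)}\lesssim k^{-1/2}E$, (2.5) also gives the second term of (3.6).

For the first term, note that $(\partial_tU,\partial_t\eta)$ solves (3.3) for $t>0$. By (3.5), it has size $\lesssim E$ at some time in $I_0$. Applying (3.4) to both solutions, we get

$$
\int_1^\infty\big(\|\nabla U\|^2+\|\nabla\partial_tU\|^2\big)\,dt\lesssim E^2 .
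$$

Now use $H^1(I_m)\subset L_\infty(I_m)$ for $m\ge1$, and (3.5) for $m=0$. ∎

### 3.3. The Lipschitz estimate at low frequencies

Put $\alpha=k^2$ for one fluid and $\alpha=k^{5/4}$ for two fluids. The next result is the heart of the paper.

**Proposition 3.3.** *Solutions of (3.3) satisfy*

$$
\|\nabla U\|_{L_2(I_m;L_\infty(J))}\lesssim\Big((1+m)^{-3/4}e^{-ck^2m}+k^{-1/2}\alpha\,e^{-c\alpha m}\Big)E.\tag{3.7}
$$

*The sum over $m$ of the right-hand side is $\lesssim k^{-1/2}E$.*

*Proof.* The last assertion is elementary. If $m=0$, or if $k$ is bounded below, (3.7) follows from (3.5) after decreasing $c$. So we assume that $t\ge1$ and that $k$ is small.

**Step 1: The resolvent.** Let $S=\{\lambda:|\arg(\lambda+c_1k^2)|\le3\pi/4\}$ and $R_\lambda=(\lambda+A)^{-1}$. For $\lambda\in S$ and $\tau\ge2c_1k^2$ we have $|\lambda+\tau|\simeq|\lambda|+\tau$. By (3.2),

$$
\|R_\lambda\phi\|\lesssim(|\lambda|+k^2)^{-1}\|\phi\|,\qquad\|\nabla R_\lambda\phi\|_{L_\infty}\lesssim(|\lambda|+k^2)^{-1/4}\|\phi\|.\tag{3.8}
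$$

The Laplace transform of the solution is

$$
\hat U=R_\lambda(U_0-\Lambda\hat\eta N),\qquad\hat\eta=\frac{\eta_0+(R_\lambda U_0,N)}{L(\lambda)},\qquad L(\lambda)=\lambda+\Lambda\int\frac{d\nu(\tau)}{\lambda+\tau},
$$

where $\nu$ is the spectral measure of $A$ associated with $N$. By scaling, $\nu$ is $k$ times the image of a fixed finite measure $\nu_1$ under $\tau\mapsto k^2\tau$. Set $\omega^2=\Lambda(N,N)\simeq k$.

**Step 2: The zeros of $L$.** For fixed $\lambda\in S$, the numbers $(\lambda+\tau)^{-1}$ lie in a cone of opening $3\pi/4$. Hence

$$
\Big|\int\frac{d\nu(\tau)}{\lambda+\tau}\Big|\gtrsim\int\frac{d\nu(\tau)}{|\lambda|+\tau}\gtrsim\frac k{|\lambda|+k^2}.
$$

For a small fixed $\delta$ and $|\lambda|\le\delta\omega$, this term dominates $\lambda$. In that range, $|L|\gtrsim k/(|\lambda|+k^2)\gtrsim k^{1/2}$.

For $|\lambda|\ge\delta\omega$, dominated convergence gives

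$$
|\lambda L(\lambda)-\lambda^2-\omega^2|\lesssim k\int\frac{\tau\,d\nu_1(\tau)}{|\lambda|k^{-2}+\tau}=o(\omega^2)
$$

uniformly as $k\to0$. By Rouché's theorem and Cauchy's estimates, $L$ has exactly two zeros in $S$. They satisfy

$$
\lambda_\pm=\pm i\omega(1+o(1)),\qquad L'(\lambda_\pm)=2+o(1).
$$

On $\partial S$ we have $|\lambda^2+\omega^2|\gtrsim|\lambda|^2+\omega^2$. Combining the two ranges,

$$
|L(\lambda)|\gtrsim k^{1/2}+\frac{k}{|\lambda|+k^2}\qquad(\lambda\in\partial S).\tag{3.9}
$$

**Step 3: The sectorial part.** Move the inversion contour to $\partial S$. This gives

$$
U(t)=\frac1{2\pi i}\int_{\partial S}e^{\lambda t}\hat U(\lambda)\,d\lambda+\sum_\pm c_\pm e^{\lambda_\pm t}U_\pm,\qquad U_\pm=R_{\lambda_\pm}N .
$$

By (3.1) and (3.8), $|c_\pm|\lesssim E$ and $\|U_\pm\|\lesssim1$. By (3.9), $\|\Lambda\hat\eta N\|\lesssim E$ on $\partial S$. Thus (3.8) bounds the gradient of the integral in $L_\infty(J)$ by $Ct^{-3/4}e^{-c_1k^2t}E$.

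**Step 4: The two waves.** Let $\lambda=\lambda_\pm$, and now write $U=U_\pm$. The pair $(U,-1/\Lambda)$ is an eigenvector for (3.3), with norm comparable to one. So (3.4) gives $-\operatorname{Re}\lambda\gtrsim\|\nabla U\|^2$. It remains to prove that

$$
\|\nabla U\|^2\gtrsim\alpha,\qquad\|\nabla U\|_{L_\infty}\lesssim k^{-1/2}\alpha.\tag{3.10}
$$

*One fluid.* We have $|U_n(0)|=|\lambda|/\Lambda\simeq k^{1/2}$. Therefore

$$
\|\nabla U\|^2\ge k^2\|U\|^2\gtrsim k|U_n(0)|^2\gtrsim k^2.
$$

In this case $N\in H^1(J)$ and $\|\nabla N\|\lesssim k^{3/2}$, so $\|\nabla U\|\lesssim k^{3/2}/\omega\lesssim k$. It follows that $k\|U\|_{L_\infty}\lesssim k^{3/2}$. This bounds the horizontal derivatives of $U$ and also $\partial_zU_n$.

Since $N$ is a gradient, the vorticity $\varpi=\partial_zU'-i\xi U_n$ solves $\rho\lambda\varpi=\mu(\partial_z^2-k^2)\varpi$ and belongs to $L_2(J)$. It is therefore a decaying exponential. The tangential stress condition gives $\varpi(0)=-2i\xi U_n(0)$, so $|\varpi|\lesssim k^{3/2}$. This proves (3.10).

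*Two fluids.* Now $N'$ has a jump of size comparable to $k$ at $z=0$. Let $\phi\in\mathsf H$ be the mollification of $N$ at the scale $\omega^{-1/2}\ll k^{-1}$. Then

$$
\|N-\phi\|\lesssim k\omega^{-1/4},\qquad\|\nabla\phi\|\lesssim k\omega^{1/4}.
$$

Apply the spectral theorem to $R_\lambda(N-\phi)$ and to $R_\lambda\phi$ separately. We obtain

$$
\|AU\|\lesssim k\omega^{-1/4},\qquad\|A^{1/2}U\|\lesssim k\omega^{-3/4}.
$$

By (3.2), $\|\nabla U\|_{L_\infty}\lesssim k\omega^{-1/2}\simeq k^{3/4}$, which is the upper bound in (3.10).

For the lower bound, let $0<l\le1/k$. The averages of $N'$ over $(-l,0)$ and $(0,l)$ differ by at least $ck$. Since $N=\lambda U+AU$ and $U\in H^1(\mathbb R)$,

$$
k\lesssim\omega\,l^{1/2}\|\partial_zU\|+l^{-1/2}\|AU\|.
$$

Take $l=M\omega^{-1/2}$ with $M$ large and fixed, so that the last term can be absorbed. This yields $\|\partial_zU\|^2\gtrsim k^2\omega^{-3/2}\simeq k^{5/4}$. ∎

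The orders $k^2$ and $k^{5/4}$ of the damping are known from the linear theory; compare [13, 14]. What we need is that the two bounds in (3.10) match.

## 4. Maximal regularity for the linearized system

We now allow for a transport field and for inhomogeneous data:

$$
\left\{\begin{aligned}
\rho\partial_tu-\operatorname{div}\mathbb T(u,p)&=f,\quad\operatorname{div}u=\operatorname{div}R&&\text{for }z\ne0,\\
[\![\mathbb T(u,p)]\!]e_n&=(G,\ h-\Lambda\eta)&&\text{for }z=0,\\
\partial_t\eta+\beta\cdot\nabla'\eta&=u_n+\kappa&&\text{for }z=0,\\
\mathbb Pu(0)=\mathbb Pu_0,\quad\eta(0)&=\eta_0 .
\end{aligned}\right.\tag{4.1}
$$

Here $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathbb P=\mathrm{Id}-\mathbb Q$. For one fluid, these operators act after odd extension of the horizontal components and even extension of the vertical one. The function $G$ is given on $\{z<0\}$, and $\operatorname{div}R$ is taken in the sense of distributions on $\mathcal O$.

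With $\langle\nabla'\rangle=(1-\Delta')^{1/2}$, the norm of $\mathcal F=(f,R,G,h,\kappa)$ is

$$
\begin{aligned}
\|\mathcal F\|_{\mathbb F}={}&\|f,\ \partial_tR,\ \operatorname{div}R,\ \nabla\operatorname{div}R,\ G,\ \nabla G,\ \langle\nabla'\rangle^{-1}\partial_tG\|_{\mathcal L^1\mathcal B_2}+\|\operatorname{div}R,\ G\|_{\mathcal M^2\mathcal B_2}\\
&+\|R\|_{\mathcal M^\infty\mathcal B_2\cap\mathcal L^1\mathcal B_\infty}+\|h\|_{\mathcal L^1\dot B^{d/2}}+\|\kappa\|_{\mathcal L^1(\dot B^s\cap\dot B^{s+3/2})},
\end{aligned}
$$

where $\nabla\operatorname{div}R$ is computed in each half-space.

**Proposition 4.1.** *Let $T\in(0,\infty]$, and let $\beta=\beta_V$ with $\|V\|_{\mathbb E(T)}$ sufficiently small. Then (4.1) has a unique solution in $\mathbb E(T)$, and*

$$
\|W\|_{\mathbb E(T)}\lesssim\|(u_0,\eta_0)\|_{\mathbb X_\sigma}+\|\mathcal F\|_{\mathbb F(T)}.\tag{4.2}
$$

*If $\|V\|_{\mathbb E^1(T)}$ is sufficiently small, the same estimate holds with $\mathbb E^1$, $\mathbb X^1_\sigma$ and $\mathbb F^1$. All constants are independent of $T$ and $\sigma$.*

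Theorem 1.1 is a special case.

*Proof.* Steps 1 to 3 prove (4.2) for a given solution with $T<\infty$. This implies uniqueness. Step 4 gives existence.

**Step 1: Removing the divergence and the tangential stress.** As in [5], we subtract explicit extensions.

Let $w^1=\mathbb QR$. The Fourier symbol of $\mathbb Q$ gives

$$
\|w^1_j\|_{L_2}\lesssim\|R_j\|_{L_2},\qquad\|\partial_tw_j^1\|_{L_2}\lesssim\|\partial_tR_j\|_{L_2},\qquad\|\nabla w^1_j\|_{L_2}\lesssim\|\operatorname{div}R_j\|_{L_2}.
$$

Since $w^1$ is a gradient with divergence $\operatorname{div}R$, we also have $\|\nabla^2w^1_j\|_{L_2}\lesssim\|\nabla\operatorname{div}R_j\|_{L_2}$ in each half-space. At frequency $\xi$, the kernel of $\mathbb Q$ in $z$ is a Dirac mass plus a function bounded by $C|\xi|e^{-|\xi||z|}$. Hence $\|w^1_j\|_{L_\infty L_2}\lesssim\|R_j\|_{L_\infty L_2}$.

The jump of the tangential stress of $w^1$ is $2[\![\mu]\!]\nabla'w^1_n$. The function $\tilde G=G-2[\![\mu]\!]\nabla'w^1_n$ obeys the same bounds as $G$. On $\{z<0\}$, solve

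$$
\mu_-(\partial_z-\langle\nabla'\rangle)^2\psi=\tilde G,\qquad\psi=\partial_z\psi=0\ \text{ at }z=0,
$$

and put $w^2=(\partial_z\psi,-\operatorname{div}'\psi)$, extended by zero for $z>0$. This field is divergence free, vanishes at $z=0$, and has tangential stress $\tilde G$ there.

The equation for $\psi$ is solved by convolution with $\mu_-^{-1}|z|e^{z\langle\xi\rangle}\mathbf 1_{z<0}$. Young's inequality gives

$$
\|w^2_j\|_{L_2}\lesssim\|\langle\nabla'\rangle^{-1}\tilde G_j\|_{L_2},\qquad\|w^2_j\|_{H^1}\lesssim\|\tilde G_j\|_{L_2},\qquad\|w_j^2\|_{H^2}\lesssim\|\tilde G_j\|_{H^1},
$$

and the first bound also holds for time derivatives. Therefore $w=w^1+w^2$ satisfies

$$
\|w\|_{\mathcal M^\infty\mathcal B_2}+\|\nabla w\|_{\mathcal M^2\mathcal B_2}+\|\partial_tw,\nabla^2w\|_{\mathcal L^1\mathcal B_2}+\|w_n|_{z=0}\|_{\mathcal L^1\dot B^s}\lesssim\|\mathcal F\|_{\mathbb F}.
$$

By (2.1), the same bound holds for $\nabla w$ in $\mathcal L^1\mathcal A_\infty$ and for $w_n|_{z=0}$ in $\mathcal L^1\dot B^{s+3/2}$.

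By Lemma 3.1, $U=u-w$ solves

$$
\partial_tU+AU+N\Lambda\eta=F,\qquad\partial_t\eta+\beta\cdot\nabla'\eta=(U,N)+\tilde\kappa,\tag{4.3}
$$

where $A$ and $N$ now act as Fourier multipliers in $x'$. The data are

$$
U_0=\mathbb Pu_0-w^2(0),\qquad\tilde\kappa=\kappa+w_n|_{z=0},
$$

$$
F=\Pi\Big(\frac{f+\mu\operatorname{div}D(w)}\rho-\partial_tw\Big)+N\big(h-2[\![\mu\partial_zw_n]\!]\big).
$$

By (3.1), the quantity

$$
\mathcal D=\|(U_0,\eta_0)\|_{\mathbb X_\sigma}+\|F\|_{\mathcal L^1\mathcal B_2}+\|\tilde\kappa\|_{\mathcal L^1(\dot B^s\cap\dot B^{s+3/2})}
$$

is bounded by a constant times the right-hand side of (4.2).

Let $\mathcal Q=\sum_j2^{js}\mathcal Q_j$ be the $\mathbb E$ norm of $(U,\eta)$ with the terms $\nabla p$ and $\partial_t\eta$ left out. We shall prove that $\mathcal Q\lesssim\mathcal D$.

**Step 2: High frequencies.** Let $j>j_0$, with $j_0$ to be chosen, and put $k=2^j$. Constants in this step do not depend on $j_0$.

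Let $\mathcal SU=(A^{-1}U,N)$, so that $\|\mathcal SU_j\|_{L_2}\lesssim k^{-3/2}\|U_j\|_{L_2}$. In the spirit of the effective unknowns of Hoff [9] and Haspot [8], set $\zeta=\eta+\mathcal SU$. By (3.1), we have $\mathcal SN\Lambda=\ell(D')$ with

$$
\ell(\xi)=c_2\big(\gamma|\xi|^{-1}+\sigma|\xi|\big).
$$

Hence (4.3) gives

$$
\partial_t\zeta_j+\beta\cdot\nabla'\zeta_j+\ell(D')\zeta_j=\tilde\kappa_j+\mathcal SF_j+\big(\ell(D')+\beta\cdot\nabla'\big)\mathcal SU_j-\mathcal C_j,
$$

where $\mathcal C_j=[\dot\Delta_j,\beta\cdot\nabla']\eta$.

Put $\ell_j=k^{-1}+\sigma k$, so that $k^{-1}\le\ell_j\lesssim k$. With $L_2$ norms in space, define

$$
\begin{aligned}
\mathsf p_j&=\|\partial_tU_j,AU_j\|_{\mathcal L^1}+\|\nabla U_j\|_{\mathcal M^1},\\
\mathsf q_j(\zeta)&=k^{3/2}\|\zeta_j\|_{\mathcal M^\infty}+k\|\zeta_j\|_{\mathcal M^2}+k^{3/2}\ell_j\|\zeta_j\|_{\mathcal L^1}.
\end{aligned}
$$

Since $A\gtrsim k^2$ on the block, $\mathsf q_j(\mathcal SU)\lesssim k^{-1}\mathsf p_j$. Since $\|N\Lambda\eta_j\|_{L_2}\lesssim k^{3/2}\ell_j\|\eta_j\|_{L_2}$, (2.6) gives

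$$
\mathsf p_j\lesssim\|\nabla U_{0,j}\|_{L_2}+\|F_j\|_{\mathcal L^1}+\mathsf q_j(\eta).
$$

Take the scalar product of the equation for $\zeta_j$ with $\zeta_j$, integrate the transport term by parts, and apply (2.7). We get

$$
\begin{aligned}
\mathsf q_j(\zeta)\lesssim{}&(k^{3/2}+\sqrt\sigma k^2)\|\eta_{0,j}\|_{L_2}+\|\nabla U_{0,j}\|_{L_2}+\|F_j\|_{\mathcal L^1}+k^{3/2}\|\tilde\kappa_j,\mathcal C_j\|_{\mathcal L^1}\\
&+k^{-1}(1+\|\beta\|_{L_\infty})\,\mathsf p_j+\|\nabla'\beta\|_{\mathcal L^1L_\infty}\,\mathsf q_j(\zeta).
\end{aligned}
$$

Fix $j_0\ge0$ large. By (2.3) and the smallness of $V$, the last line can then be absorbed, and so can $\mathsf q_j(\mathcal SU)$.

By (2.1) and (3.2), $\mathcal Q_j\lesssim\mathsf p_j+\mathsf q_j(\eta)$. Summing and using (2.2), we obtain

$$
\sum_{j>j_0}2^{js}\mathcal Q_j\lesssim\mathcal D+\|V\|_{\mathbb E}\,\mathcal Q.\tag{4.4}
$$

**Step 3: Bounded frequencies.** For $j\le j_0$ we regard $\beta\cdot\nabla'\eta$ as a source, and apply Lemma 2.2 with the norm $\mathcal Q_j$ and the state norm $\|U_j\|_{H^1}+\|\eta_j\|_{L_2}$.

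Condition (a) follows from (3.5), (3.6), (3.7) and Plancherel's theorem. For the $\mathcal L^1$ norms, note that the envelopes in (3.5) and (3.7) are uniform on a dyadic annulus after adjusting $c$. In particular,

$$
2^{j/2}\|\nabla U_j\|_{\mathcal L^1L_\infty L_2}+2^j\|\eta_j\|_{\mathcal M^2}+2^{2j}\|\eta_j\|_{\mathcal L^1}\lesssim\|U_{0,j}\|_{H^1}+\|\eta_{0,j}\|_{L_2}.
$$

Condition (b) follows from the energy identity on $I_0$, (2.5) and (3.2). Hence

$$
\mathcal Q_j\lesssim\|U_{0,j}\|_{H^1}+\|\eta_{0,j}\|_{L_2}+\|F_j\|_{\mathcal L^1}+\|\dot\Delta_j(\tilde\kappa-\beta\cdot\nabla'\eta)\|_{\mathcal L^1}.
$$

By the first line of (2.4), the sum over $j\le j_0$ also satisfies (4.4). Thus $\mathcal Q\lesssim\mathcal D$ for small $V$.

The momentum equation now bounds $\nabla p$ in $\mathcal Z$. The surface equation, (2.1), (2.3) and Lemma 2.1 bound $\partial_t\eta$ in $\mathcal L^2\dot B^{d/2}$. This proves (4.2).

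**Step 4: Existence and one more derivative.** Apply the sharp Fourier projection onto $\{M^{-1}\le|\xi|\le M\}$ to the data, the sources and the transport term in (4.3). On the range of this projection, (4.3) is a bounded perturbation of the equation for $A\oplus0$. It therefore has a solution with the regularity (2.5).

The projection is orthogonal and commutes with all multipliers, so Steps 2 and 3 apply uniformly in $M$. The problem is linear, and a weak limit as $M\to\infty$ solves it.

Finally, differentiate the truncated system in $x_i$, $i\le d$. The derivative solves the same system, with differentiated data and the additional source $-\partial_i\beta\cdot\nabla'\eta$. By (2.3) and (2.4), this source is bounded by $\|V\|_{\mathbb E^1}$ times the norms being estimated. It can be absorbed, which proves the estimate in $\mathbb E^1$. ∎

## 5. The free boundary problem with gravity and infinite depth

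### 5.1. Reduction to a fixed domain

Below, $b$ and $c$ denote tensor-valued functions of $\nabla\theta$ that are analytic near zero, with $b(0)=0$. Products denote contractions. The chain rule gives

$$
(\partial_iv)\circ\Theta=\partial_iu-\frac{\partial_i\theta}{1+\partial_z\theta}\,\partial_zu,
$$

and the same formula holds for $\partial_t$. The momentum equation therefore takes the form in (4.1), where $f$ is a sum of terms

$$
c(\nabla\theta)\,\nabla\theta\,Z,\qquad c(\nabla\theta)\,\nabla^2\theta\,\nabla u,\qquad c(\nabla\theta)\,u\,\nabla u,\qquad c(\nabla\theta)\,\partial_t\theta\,\nabla u .
$$

Incompressibility is equivalent to $\operatorname{div}u=\operatorname{div}R$, with

$$
R=(-\partial_z\theta\,u',\ \nabla'\theta\cdot u'),\qquad\operatorname{div}R=\nabla'\theta\cdot\partial_zu'-\partial_z\theta\operatorname{div}'u' .
$$

The kinematic condition is the third line of (4.1), with $\beta=\beta_W$ and $\kappa=0$.

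It is important that the tangential datum $G$ can be written with horizontal derivatives only. On $\{z=0\}$ we have $\partial_z\theta=0$. With $\mathsf n=(-\nabla'\eta,1)$, we find there that

$$
\operatorname{div}v=\operatorname{div}'u'+\mathsf n\cdot\partial_zu,\qquad D(v)\mathsf n=|\mathsf n|^2\partial_zu+(\mathsf n\cdot\partial_zu)\mathsf n+\mathsf L,
$$

where $\mathsf L$ is linear in $\nabla'u$ and has no jump in the two-fluid case.

Let $\mathsf P$ be the orthogonal projection onto $\mathsf n^\perp$. Given incompressibility, the tangential stress condition is equivalent to

$$
[\![\mu\partial_zu]\!]=-[\![\mu]\!]\,|\mathsf n|^{-2}\big(\mathsf P\mathsf L+\mathsf n\operatorname{div}'u'\big).
$$

The vertical component of this identity follows from the horizontal ones and incompressibility. For $\nabla'\eta=0$, the horizontal part says that $[\![\mu(\partial_zu'+\nabla'u_n)]\!]=0$. So the tangential condition has the form in (4.1), with

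$$
G=b(\nabla\theta)\,\nabla'u .
$$

The normal condition also has the form in (4.1). There, $h$ is a sum of one-sided traces of $b(\nabla\theta)\nabla u$ and of a term $\sigma\,b(\nabla\theta)\nabla'^2\eta$.

We write $\mathcal N(W)=(f,R,G,h,0)$ for these data.

### 5.2. Nonlinear estimates

**Proposition 5.1.** *If $W$ and $\widetilde W$ are small in $\mathbb E^1(T)$, then*

$$
\|\mathcal N(W)-\mathcal N(\widetilde W)\|_{\mathbb F(T)}\lesssim\big(\|W\|_{\mathbb E^1(T)}+\|\widetilde W\|_{\mathbb E^1(T)}\big)\|W-\widetilde W\|_{\mathbb E(T)},\tag{5.1}
$$

$$
\|\mathcal N(W)\|_{\mathbb F^1(T)}\lesssim\|W\|^2_{\mathbb E^1(T)}.\tag{5.2}
$$

*Proof.* We have $\|\nabla^l\theta_j\|_{L_pL_2}\lesssim2^{j(l-1/p)}\|\eta_j\|_{L_2}$, and likewise for time derivatives. Together with (2.1), this shows that $\|W\|_{\mathbb E}$ controls

$$
\nabla\theta\in\mathcal M^\infty\mathcal A_\infty\cap\mathcal M^2\mathcal B_\infty,\qquad\nabla\theta,\ \nabla^2\theta\in\mathcal M^\infty\mathcal B_2,
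$$

$$
\partial_t\theta\in\mathcal L^2\mathcal A_\infty,\qquad\partial_t\nabla\theta\in\mathcal L^2\mathcal B_2,\qquad u\in\mathcal M^2\mathcal A_\infty .
$$

Lemma 2.1 then gives the following bilinear bounds. The two factors may come from different elements of $\mathbb E$.

| Product | First factor | Second factor | Result |
|---|---|---|---|
| $\nabla\theta\,Z$, blocks $j>0$ of $Z$ | $\mathcal M^\infty\mathcal A_\infty$ | $\mathcal L^1\mathcal B_2$ | $\mathcal L^1\mathcal B_2$ |
| $\nabla\theta\,Z$, blocks $j\le0$ of $Z$ | $\mathcal M^2\mathcal B_\infty$ | $\mathcal L^2\mathcal A_2$ | $\mathcal L^1\mathcal B_2$ |
| $\nabla\theta\,\nabla u$ and $\nabla^2\theta\,\nabla u$ | $\mathcal M^\infty\mathcal B_2$ | $\mathcal L^1\mathcal A_\infty$ | $\mathcal L^1\mathcal B_2$ |
| $u\,\nabla u$ and $\partial_t\theta\,\nabla u$ | $\mathcal L^2\mathcal A_\infty$ | $\mathcal M^2\mathcal B_2$ | $\mathcal L^1\mathcal B_2$ |
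| $\partial_t\nabla\theta\;u$ | $\mathcal L^2\mathcal B_2$ | $\mathcal M^2\mathcal A_\infty$ | $\mathcal L^1\mathcal B_2$ |
| $\nabla\theta\;u$ | $\mathcal M^2\mathcal B_\infty$ | $\mathcal M^2\mathcal A_\infty$ | $\mathcal L^1\mathcal B_\infty$ |

Moreover, $\mathcal M^\infty\mathcal A_\infty$ is an algebra that acts on every space in the table, on $\mathcal M^\infty\mathcal B_2$ and, by its trace, on $\mathcal L^1\dot B^{d/2}$. This has two consequences.

- It bounds $R$ in $\mathcal M^\infty\mathcal B_2$, $\operatorname{div}R$ and $G$ in $\mathcal M^2\mathcal B_2$, and $h$ in $\mathcal L^1\dot B^{d/2}$.
- By power series expansion, the factors $c(\nabla\theta)$ are bounded multipliers that depend on $W$ in a Lipschitz way.

With the table, this proves (5.1) for every term of the $\mathbb F$ norm except the one containing

$$
\partial_tG=b(\nabla\theta)\,\partial_t\nabla'u+b'(\nabla\theta)\,\partial_t\nabla\theta\,\nabla'u .
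$$

Consider the difference of two such expressions. When the difference falls on a factor involving $\theta$, we use the table with the second factor taken from $\nabla'W$ or $\nabla'\widetilde W$. When it falls on $u$, we write, with $\delta u=u-\tilde u$,

$$
\begin{aligned}
b\,\partial_t\nabla'\delta u&=\nabla'(b\,\partial_t\delta u)-b'\,\nabla'\nabla\theta\;\partial_t\delta u,\\
b'\,\partial_t\nabla\theta\,\nabla'\delta u&=\nabla'(b'\,\partial_t\nabla\theta\;\delta u)-\big(b'\,\partial_t\nabla'\nabla\theta+b''\,\nabla'\nabla\theta\;\partial_t\nabla\theta\big)\delta u .
\end{aligned}
$$

The outer derivatives are absorbed by $\langle\nabla'\rangle^{-1}$. The remaining products are in the table, with one factor possibly taken from $\nabla'W$ or $\nabla'\widetilde W$. This proves (5.1).

The map $\mathcal N$ commutes with horizontal translations. Taking for $\widetilde W$ first zero and then translates of $W$, we deduce (5.2) from (5.1) by difference quotients. ∎

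### 5.3. The fixed point procedure

We now prove Theorem 1.3.

**Step 1: Stability of a small ball.** Let $\mathcal U=\{V:\|V\|_{\mathbb E^1}\le\varepsilon_1\}$. For $V\in\mathcal U$, let $\Phi(V)$ be the solution of (4.1) with $\beta=\beta_V$ and $\mathcal F=\mathcal N(V)$. Propositions 4.1 and 5.1 give

$$
\|\Phi(V)\|_{\mathbb E^1}\le C_1\big(\varepsilon+\|V\|_{\mathbb E^1}^2\big).\tag{5.3}
$$

Choose $\varepsilon_1$ small, and then $\varepsilon_0$, so that $C_1(\varepsilon_0+\varepsilon_1^2)\le\varepsilon_1/4$. Then $\Phi$ maps $\mathcal U$ into itself.

**Step 2: Contraction.** Equip $\mathcal U$ with the distance

$$
\operatorname{dist}(V,\widetilde V)=\sum_{m\ge1}2^{-m}\|V-\widetilde V\|_{\mathbb E(m)} .
$$

It is complete, because the norms are lower semicontinuous under blockwise convergence on bounded time intervals.

The difference $\Phi(V)-\Phi(\widetilde V)$ solves (4.1) with $\beta=\beta_V$ and zero initial data. Its sources are $\mathcal N(V)-\mathcal N(\widetilde V)$ together with $\kappa=-\beta_{V-\widetilde V}\cdot\nabla'\tilde\eta$, where $\tilde\eta$ is the surface of $\Phi(\widetilde V)$. By (2.3), on $[0,m]$ we have

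$$
\|\beta_{V-\widetilde V}\|_{\mathcal L^1\dot B^{d/2}}\lesssim\sum_{l\le m}\|V-\widetilde V\|_{\mathbb E(l)} .
$$

Thus (2.4), (4.2) and (5.1) give

$$
\|\Phi(V)-\Phi(\widetilde V)\|_{\mathbb E(m)}\le C\varepsilon_1\sum_{l\le m}\|V-\widetilde V\|_{\mathbb E(l)}.\tag{5.4}
$$

Multiply by $2^{-m}$ and sum. For small $\varepsilon_1$, the map $\Phi$ is a contraction. By (5.3), its fixed point $W$ satisfies $\|W\|_{\mathbb E^1}\le2C_1\varepsilon$.

**Step 3: Back to the moving domain.** Write $R=R(\eta,u)$, which is linear in $u$. Since $\operatorname{div}v_0=0$, we have $\mathbb Qu_0=\mathbb QR(\eta_0,u_0)$. We also know that $\mathbb Qu(0)=\mathbb QR(\eta_0,u(0))$ and $\mathbb Pu(0)=\mathbb Pu_0$. Therefore

$$
u(0)-u_0=\mathbb QR(\eta_0,u(0)-u_0).
$$

By Lemma 2.1, the right-hand side has $\mathcal B_2$ norm at most $C\varepsilon\|u(0)-u_0\|_{\mathcal B_2}$. Hence $u(0)=u_0$.

Since $\|\nabla\theta\|_{L_\infty}\le C\varepsilon$, each $\Theta(t,\cdot)$ is a diffeomorphism. By Section 5.1, $v=u\circ\Theta^{-1}$ and $q=p\circ\Theta^{-1}$ solve (1.1).

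**Step 4: Uniqueness.** Let $\widetilde W$ be any global solution with the same data, and put $\varphi(T)=\|\widetilde W\|_{\mathbb E^1(T)}$. Then $\varphi(0+)\le C\varepsilon$. The function $\varphi$ is left-continuous and satisfies $\varphi(T+)\le2\varphi(T)$; it can jump only at integers.

Whenever $\varphi(T)\le\varepsilon_1$, estimate (5.3) on $[0,T]$ gives $\varphi(T)\le\varepsilon_1/4$. After decreasing $\varepsilon_0$ if necessary, we conclude that $\widetilde W\in\mathcal U$. It is a fixed point of $\Phi$, so $\widetilde W=W$.

**Step 5: Long-time behavior and vanishing surface tension.** For each $j$, both $\|\nabla u_j(t)\|_{L_2}$ and $\|\eta_j(t)\|_{L_2}$ belong to $\mathcal M^2$, and so tend to zero. The $\mathbb E^1$ bound allows dominated convergence in the sum over $j$. This proves assertion 1.

The $\mathbb E$ norm controls $\nabla u$ in $\mathcal L^1\mathcal A_\infty\subset L_1(\mathbb R_+;L_\infty)$. Hence $\int_0^\infty\|\nabla v\|_{L_\infty}dt\le C\varepsilon$. By the kinematic condition, the flow of $v$ preserves each phase. In each phase it satisfies $\partial_tDX=(Dv\circ X)DX$. Gronwall's lemma then gives assertion 2.

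Finally, $W^\sigma$ solves the problem for $\sigma=0$, with $h$ increased by $\sigma\mathcal K(\eta^\sigma)$. Since $\nabla'^2\eta^\sigma$ is bounded in $\mathcal M^\infty\dot B^{d/2}$, this term has norm at most $C\sigma m$ in $\mathcal L^1\dot B^{d/2}$ on $[0,m]$. Repeating the proof of (5.4) gives $\operatorname{dist}(W^\sigma,W^0)\le C\sigma$, which is assertion 3. ∎

## 6. Appendix: product and commutator estimates

We prove Lemma 2.1 by the usual frequency decomposition; see [1, Chapter 2]. All norms below are in $L_2(\mathbb R^d)$, at fixed $(t,z)$.

By Bernstein's inequality, $\|\dot\Delta_j(f_ih_l)\|\le K_{jil}\|f_i\|\|h_l\|$, with the following constants.

- If $|i-l|\ge5$, take $K_{jil}=C2^{\min(i,l)d/2}$ for $|j-\max(i,l)|\le3$, and zero otherwise.
- If $|i-l|<5$, take $K_{jil}=C2^{jd/2}$ for $j\le i+C$, and zero otherwise.

For $-d/2<a\le d/2$, this gives $\sum_j2^{ja}K_{jil}\lesssim2^{id/2}2^{la}$. Apply Hölder's inequality in $(t,z)$ to each term and sum over $i$ and $l$. This proves the product estimate.

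In the same way, $\|[\dot\Delta_j,\beta_i\cdot\nabla']\eta_l\|\le K'_{jil}\|\beta_i\|\|\eta_l\|$, with the following constants.

- If $i\le l-5$, the commutator vanishes unless $|j-l|\le3$. The mean value theorem then gives $K'_{jil}=C2^{i(d/2+1)}$.
- If $i>l-5$, it vanishes unless $j\le i+C$. Bounding its two terms separately gives $K'_{jil}=C2^{l(d/2+1)}$.

In both cases, $\sum_j2^{j(d/2+1)}K'_{jil}\lesssim2^{(i+l)(d/2+1)}$. Since $s+3/2=d/2+1$, Hölder's inequality in time yields (2.2). ∎
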